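\documentclass{article}

\usepackage{cmbright}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\d{\mathrm{d}}
\def\D{\mathscr D}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\h{\mathfrak h}
\def\Z{\mathbb Z}
\def\e{\mathrm{e}}
\def\Hac{\H_{\rm ac}(U_0)}
\def\ltwo{\mathrm{L}^2}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stationary scattering formulas\\ for unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Tiedra de Aldecoa's stationary scattering
theory for unitary operators in two Hilbert spaces: the existence of the strong wave
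operators, their equality with the stationary ones, and the representation formulas for
the scattering matrix. A telescoping inequality shows that the series defining the wave
operators converges in norm, and the formulas then follow from Parseval's identity. One
of the three original hypotheses is not needed for the scattering matrix. We also restore
an adjoint missing from the second formula, and show on a simple walk that the formula
fails without it.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------------------------
\section{Introduction and main results}\label{sec_intro}
%--------------------------------------------------------------------------------------

Quantum walks and periodically driven systems evolve by the powers of a unitary operator,
and one would like to compute their scattering matrix from boundary values of the
resolvent. For self-adjoint operators, this is the object of the stationary theory
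developed in \cite{dB62,BE67,KK70} and set out in \cite{Yaf92}. Tiedra de Aldecoa
\cite{Tie20} established the corresponding theory for unitary operators $U_0,U$ acting in
two Hilbert spaces related by a bounded operator $J$. The main result is a pair of
formulas for the scattering matrix \cite[Thm.~4.3]{Tie20}, which rests on an existence
theorem for the strong wave operators \cite[Thm.~3.7]{Tie20}. The stationary method has
recently been extended to unitaries in von Neumann algebras \cite{Li26}. Other approaches
treat self-adjoint operators under different hypotheses: local Hilbert-Schmidt conditions
in \cite{Aza13}, finite rank perturbations in \cite{LT18}, and conditions on
operator-valued measures in \cite{PV12}.

The proof in \cite{Tie20} follows the scheme of \cite[Ch.~5]{Yaf92}, to which it refers
for several steps. It constructs the stationary wave operators and proves a chain rule
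for them by comparing pointwise limits. It then constructs weak wave operators for the
two triples $(U,U_0,J)$ and $(U_0,U_0,J^*J)$, identifies them with the stationary ones,
and finally deduces strong convergence. The scattering matrix requires a further
resolvent computation and a lemma on double and triple limits of integral kernels. We
replace this scheme by one elementary estimate, which gives strong convergence at the
outset.

Several of our ingredients are classical. Cutting off a vector to a set where its
spectral density is bounded, and then applying Parseval's identity, goes back to
Rosenblum and Kato \cite{Ros57,Kat57}; it also appears in \cite[Lemma~2.1(c)]{Tie20}. Our
estimate has the same form as those of the trace class theory, in particular Pearson's
\cite{Pea78}. Pairing the series for $W_--W_+$ with a wave operator is the usual
time-dependent route to the scattering matrix \cite[Sec.~XI.6]{RS79}. The step that we
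have not found in the literature is Lemma \ref{lemma_series}, in which a pointwise bound
on the sandwiched resolvent takes the place of the trace class condition.

The paper is organised as follows. Section \ref{sec_res} contains the notation, the
hypotheses and a standard lemma on smooth operators. In Section \ref{sec_wave}, we prove
Lemma \ref{lemma_series} and deduce Theorem \ref{thm_strong}, which contains
\cite[Thm.~3.7]{Tie20}. For completeness, we also prove the integral formula
\cite[Thm.~3.3]{Tie20} for the stationary wave operators in Theorem \ref{thm_stat}. That
proof is a condensed form of the original one and is not used elsewhere. In Section
\ref{sec_matrix}, we prove the formulas for the scattering matrix in Theorem
\ref{thm_matrix}, without the hypothesis on strong limits of the free resolvent. Section
\ref{sec_walk} treats an example.

One correction to the statement is necessary. In the arXiv version of \cite{Tie20}, whose
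numbering we use, the second formula of Theorem 4.3 has $B_-(\theta)$ where we have
$B_-(\theta)^*$. The example of Section \ref{sec_walk} shows that the formula is false as
printed. This appears to be a misprint, since the adjoint is present in the definition of
the operator $T_-$ in \cite[Lemma~4.1]{Tie20}, from which the formula is derived.

No result of scattering theory is assumed below. Apart from elementary analysis, we use
only the spectral theorem in direct integral form and Fatou's theorem on Poisson
integrals.

%--------------------------------------------------------------------------------------
\section{Resolvents and smooth operators}\label{sec_res}
%--------------------------------------------------------------------------------------

In this section, we fix the notation and express the free evolution in terms of Fourier
coefficients.

Let $\H_0,\H,\G$ be separable Hilbert spaces, with inner products linear in the first
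argument. Let $U_0$ be a unitary operator in $\H_0$, with spectral measure $E_0$ on
$[0,2\pi)$, and let $P_0$ be the projection onto its absolutely continuous subspace
$\Hac$. Throughout,
$$
r\in(0,1),\qquad\theta\in[0,2\pi),\qquad z_\pm:=r^{\pm1}\e^{i\theta},\qquad
\gamma_\pm:=\tfrac1{2\pi}\big|1-r^{\pm2}\big|,
$$
so that $r$ is the number $1-\varepsilon$ of \cite{Tie20}. Integrals are over $[0,2\pi)$
unless another set is indicated. For $f,h\in\ltwo:=\ltwo([0,2\pi);\G)$, we write Fourier
coefficients and Parseval's identity as
$$
\widehat f(n):=\int\d\theta\,\e^{-in\theta}f(\theta),\qquad
\sum_{n\in\Z}\big\langle\widehat f(n),\widehat h(n)\big\rangle
=2\pi\int\d\theta\,\big\langle f(\theta),h(\theta)\big\rangle.
$$

The resolvent $R_0(z):=(1-zU_0^*)^{-1}=1+zU_0^*R_0(z)$, $|z|\ne1$, has the expansions
\begin{equation}\label{eq_series}
R_0(z_+)=\sum_{n\ge0}r^n\e^{in\theta}U_0^{-n},\qquad
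R_0(z_-)=-\sum_{n\ge1}r^n\e^{-in\theta}U_0^n=1-R_0(z_+)^*.
\end{equation}
Their difference gives the Poisson integral of $E_0$,
\begin{equation}\label{eq_delta}
\delta_0(r,\theta):=\tfrac1{2\pi}\big(R_0(z_+)-R_0(z_-)\big)
=\gamma_\pm R_0(z_\pm)^*R_0(z_\pm)\ge0,
\qquad\int\d\theta\,\delta_0(r,\theta)=1.
\end{equation}

The spectral theorem \cite[Ch.~7]{BS87} provides an operator
$F_0:\H_0\to\int^\oplus\d\theta\,\h_0(\theta)$ which is unitary on $\Hac$, vanishes on
$\Hac^\perp$, and turns $U_0$ into multiplication by $\e^{i\theta}$. (We set
$\h_0(\theta):=\{0\}$ outside a core of the spectrum.) It turns each bounded operator in
$\Hac$ commuting with $U_0$ into multiplication by a bounded measurable family of
operators in $\h_0(\theta)$. These operators, called the fibres, are unique up to a null
set of $\theta$. Fatou's theorem \cite[Ch.~3]{Hof62} states that the Poisson integral of
a finite complex measure converges radially a.e. to the density of its absolutely
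continuous part. Hence, for $\varphi_0,\psi_0\in\H_0$,
\begin{equation}\label{eq_fatou}
\lim_{r\nearrow1}\big\langle\delta_0(r,\theta)\varphi_0,\psi_0\big\rangle
=\big\langle(F_0\varphi_0)(\theta),(F_0\psi_0)(\theta)\big\rangle
\quad\hbox{for a.e. $\theta$.}
\end{equation}

We call $T\in\B(\H_0,\G)$ weakly $U_0$-smooth if
\begin{equation}\label{eq_smooth}
c(\theta):=\sup_r\big\|T\delta_0(r,\theta)T^*\big\|
=\sup_r\gamma_+\big\|TR_0(z_+)\big\|^2<\infty\quad\hbox{for a.e. $\theta$.}
\end{equation}
The definition in \cite{Tie20} asks that $T\delta_0(r,\theta)T^*$ converge weakly for
a.e. $\theta$. This implies \eqref{eq_smooth} by the uniform boundedness principle.

\begin{Lemma}[Smooth operators]\label{lemma_smooth}
Let $T\in\B(\H_0,\G)$ and $\varphi_0\in\H_0$.
\begin{enumerate}
\item[(a)] If $T$ is weakly $U_0$-smooth, there are operators
$Z_0(\theta,T)\in\B(\G,\h_0(\theta))$ such that, for each $\zeta\in\G$,
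$Z_0(\theta,T)\zeta=(F_0T^*\zeta)(\theta)$ for a.e. $\theta$. Moreover,
$$
\wlim_{r\nearrow1}T\delta_0(r,\theta)\varphi_0=Z_0(\theta,T)^*(F_0\varphi_0)(\theta)
\quad\hbox{for a.e. $\theta$.}
$$
\item[(b)] Suppose that $f(\theta):=\wlim_{r\nearrow1}T\delta_0(r,\theta)\varphi_0$
exists for a.e. $\theta$, and that $\chi_\Theta f\in\ltwo$ for a Borel set $\Theta$.
Then $TU_0^{-n}E_0(\Theta)P_0\varphi_0=\widehat{\chi_\Theta f}(n)$ for all $n\in\Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\mathcal E$ be the span over $\mathbb Q+i\mathbb Q$ of an orthonormal basis of
$\G$. Since $\mathcal E$ is countable, for $\theta$ outside a single null set the map
$\zeta\mapsto(F_0T^*\zeta)(\theta)$ is $(\mathbb Q+i\mathbb Q)$-linear on $\mathcal E$
and, by \eqref{eq_fatou}, has norm at most $c(\theta)^{1/2}$. Let $Z_0(\theta,T)$ be its
continuous extension. The first identity passes from $\mathcal E$ to any $\zeta\in\G$,
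because convergence in the direct integral implies a.e. convergence of a subsequence.
Next,
$$
\|T\delta_0(r,\theta)\varphi_0\|^2
\le c(\theta)\big\langle\delta_0(r,\theta)\varphi_0,\varphi_0\big\rangle
$$
is bounded in $r$ for a.e. $\theta$. So it suffices to test the weak limit against
$\zeta\in\mathcal E$, and this is \eqref{eq_fatou} with $\psi_0=T^*\zeta$.

(b) By \eqref{eq_fatou}, both sides have inner product
$\int_\Theta\d\theta\,\e^{-in\theta}
\langle(F_0\varphi_0)(\theta),(F_0T^*\zeta)(\theta)\rangle$
with any $\zeta\in\G$.
\end{proof}

Now let $U$ be a unitary operator in $\H$, with $R(z)$ and $\delta(r,\theta)$ defined in
the same way, and let $J\in\B(\H_0,\H)$. We assume from now on that
$$
V:=JU_0-UJ=G^*G_0\quad\hbox{with $G_0\in\B(\H_0,\G)$ and $G\in\B(\H,\G)$,}
$$
and we set $B(z):=GR(z)G^*$. Multiplying by $1-zU^*$ on the left and by $1-zU_0^*$ on the
right, one checks the resolvent equation
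\begin{equation}\label{eq_res}
JR_0(z)=R(z)J-zR(z)U^*G^*G_0U_0^*R_0(z).
\end{equation}
The hypotheses of \cite{Tie20} are the following.
\begin{enumerate}
\item[(H1)] For each $\varphi_0$ in a dense set $\D_0\subset\H_0$, the limits
$\slim_{r\nearrow1}G_0U_0^*R_0(z_\pm)\varphi_0$ exist for a.e. $\theta$.
\item[(H2)] The limits $B_\pm(\theta):=\wlim_{r\nearrow1}B(z_\pm)$ exist for a.e.
$\theta$.
\item[(H3)] $G_0$ is weakly $U_0$-smooth.
\end{enumerate}
Theorem 3.7 of \cite{Tie20} assumes (H1) and (H2), and Theorem 4.3 assumes all three.
Under (H2), the uniform boundedness principle shows that the measurable function
$$
b(\theta):=\sup_r\max\big\{\|B(z_+)\|,\|B(z_-)\|\big\}
$$
is finite for a.e. $\theta$.

%--------------------------------------------------------------------------------------
\section{Representation formulas for the wave operators}\label{sec_wave}
%--------------------------------------------------------------------------------------

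In this section, we construct the strong wave operators as sums of series and identify
them with the stationary ones. Set $W(n):=U^nJU_0^{-n}$. The two kinds of wave operators
are the limits
$$
W_\pm:=\slim_{n\to\pm\infty}W(n)P_0
\quad\hbox{and}\quad
w_\pm(U,U_0,J):=\wlim_{r\nearrow1}w_\pm(U,U_0,J;r)P_0,
$$
where
$$
w_\pm(U,U_0,J;r):=\gamma_\pm\int\d\theta\,R(z_\pm)^*JR_0(z_\pm).
$$
Inserting \eqref{eq_series}, we see that the last operators are Abel means of $W(n)$:
\begin{equation}\label{eq_abel}
\begin{split}
w_+(U,U_0,J;r)&=(1-r^2)\sum_{n\ge0}r^{2n}W(n),\\
w_-(U,U_0,J;r)&=(1-r^2)\sum_{n\ge0}r^{2n}W(-n-1).
\end{split}
\end{equation}
The increments of $W(n)$ are given by
\begin{equation}\label{eq_increment}
W(n)U_0-W(n+1)U_0=U^nG^*G_0U_0^{-n}.
\end{equation}
The next lemma allows us to sum them. It is the only estimate needed for the existence of
$W_\pm$.

\begin{Lemma}[Convergence of the series]\label{lemma_series}
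Assume (H2). Let $N>0$, and let $f\in\ltwo$ vanish outside $\{\theta\mid b(\theta)\le N\}$.
Then the series
$$
\Sigma_+(f):=\sum_{n\ge0}U^nG^*\widehat f(n)
\quad\hbox{and}\quad
\Sigma_-(f):=-\sum_{n\le-1}U^nG^*\widehat f(n)
$$
converge in the norm of $\H$, and
\begin{equation}\label{eq_G_Sigma}
G\Sigma_\pm(f)=\int\d\theta\,B_\pm(\theta)^*f(\theta).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $r$, and set
$$
v_n:=U^nG^*\widehat f(n),\qquad y_n:=\sum_{j\ge0}r^jv_{n+j},\qquad
h(\theta):=B(z_+)^*f(\theta).
$$
By \eqref{eq_series}, we have $GU^{-n}y_n=\widehat h(n)$, and therefore
$\langle y_n,v_n\rangle=\langle\widehat h(n),\widehat f(n)\rangle$. Since
$ry_{n+1}=y_n-v_n$, it follows that
$$
\|y_n\|^2-\|y_{n+1}\|^2
\le\|y_n\|^2-\|y_n-v_n\|^2
\le2\,\big\|\widehat h(n)\big\|\,\big\|\widehat f(n)\big\|.
$$
As $n\to\infty$, we have $v_n\to0$ and thus $y_n\to0$. Also,
$\|\widehat h\|_{\ell^2}\le N\|\widehat f\|_{\ell^2}$ by Parseval's identity. Summing
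over $n\ge m$ and using the Cauchy-Schwarz inequality, we obtain
$$
\|y_m\|^2\le2N\big\|\widehat f\big\|_{\ell^2}
\bigg(\sum_{n\ge m}\big\|\widehat f(n)\big\|^2\bigg)^{1/2}=:\eta_m^2.
$$
The numbers $\eta_m$ do not depend on $r$ and tend to $0$. For $m<n$, we have
$$
\bigg\|\sum_{k=m}^{n-1}r^{k-m}v_k\bigg\|=\big\|y_m-r^{n-m}y_n\big\|\le\eta_m+\eta_n.
$$
Letting $r\nearrow1$ in this finite sum shows that $\sum_{n\ge0}v_n$ satisfies the Cauchy
criterion. For $\Sigma_-(f)$, apply the same argument to $U^*$ and
$\theta\mapsto f(2\pi-\theta)$. This replaces $v_n$ by $v_{-n}$ and $B(r\e^{i\theta})$ by
$B(r\e^{-i\theta})^*$, so the bound by $N$ is preserved.

Finally, \eqref{eq_series} gives
\begin{align*}
\sum_{n\ge0}r^nGv_n&=\int\d\theta\,B(z_+)^*f(\theta),\\
-\sum_{n\le-1}r^{|n|}Gv_n&=\int\d\theta\,B(z_-)^*f(\theta).
\end{align*}
As $r\nearrow1$, the left sides tend to $G\Sigma_\pm(f)$ by Abel's theorem. The right
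sides tend weakly to the integrals in \eqref{eq_G_Sigma} by (H2) and dominated
convergence.
\end{proof}

Suppose that $\psi_0\in\H_0$ satisfies $G_0U_0^{-n}\psi_0=\widehat f(n)$ for all
$n\in\Z$, with $f$ as in the lemma. Summing \eqref{eq_increment}, we get the norm limits
\begin{equation}\label{eq_W}
\lim_{n\to\pm\infty}W(n)U_0\psi_0=JU_0\psi_0-\Sigma_\pm(f).
\end{equation}

\begin{Theorem}[Strong wave operators]\label{thm_strong}
Assume (H2), and either (H1) or (H3). Then the strong wave operators $W_\pm$ exist. The
stationary wave operators of the triples $(U,U_0,J)$ and $(U_0,U_0,J^*J)$ also exist, and
$$
w_\pm(U,U_0,J)=W_\pm,\qquad w_\pm(U_0,U_0,J^*J)=W_\pm^*W_\pm.
$$
\end{Theorem}

\begin{proof}
For $\varphi_0$ in a dense set, the limit
$f(\theta):=\wlim_{r\nearrow1}G_0\delta_0(r,\theta)\varphi_0$ exists for a.e. $\theta$.
Under (H3) this is Lemma \ref{lemma_smooth}(a), and under (H1) it follows from
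$$
2\pi\delta_0(r,\theta)=z_+U_0^*R_0(z_+)-z_-U_0^*R_0(z_-).
$$
The sets $\Theta_N:=\{\theta\mid b(\theta)+\|f(\theta)\|\le N\}$ increase to a set of
full measure, so the vectors $\psi_0:=E_0(\Theta_N)P_0\varphi_0$ are dense in $\Hac$. By
Lemma \ref{lemma_smooth}(b), the limits \eqref{eq_W} exist for these vectors, with
$\chi_{\Theta_N}f$ in place of $f$. Since $\|W(n)\|=\|J\|$, the operators $W_\pm$ exist.
By \eqref{eq_abel}, they equal $w_\pm(U,U_0,J)$.

For the second triple, \eqref{eq_abel} shows that $A_r:=w_\pm(U_0,U_0,J^*J;r)$ is an Abel
mean of $U_0^nJ^*JU_0^{-n}=W(n)^*W(n)$. Hence $P_0A_rP_0\to W_\pm^*W_\pm$ weakly, and
shifting the summation index gives $\|U_0A_rU_0^*-A_r\|\le2(1-r^2)\|J\|^2$. So each weak
limit point $A$ of the bounded family $A_r$, as $r\nearrow1$, commutes with $U_0$ and
therefore with $P_0$. Thus $AP_0=P_0AP_0=W_\pm^*W_\pm$, and weak compactness implies that
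$A_rP_0\to W_\pm^*W_\pm$ weakly.
\end{proof}

We close the section with the integral formula of \cite[Thm.~3.3]{Tie20}. It applies in
particular under (H1) and (H2), since $2\pi G\delta(r,\theta)G^*=B(z_+)-B(z_-)$.

\begin{Theorem}[Stationary wave operators]\label{thm_stat}
Assume (H1), and let $G$ be weakly $U$-smooth. Then $w_\pm(U,U_0,J)$ exist, and for
$\varphi_0\in\D_0$ and $\varphi\in\H$,
$$
\big\langle w_\pm(U,U_0,J)\varphi_0,\varphi\big\rangle
=\int\d\theta\,\lim_{r\nearrow1}\gamma_\pm
\big\langle JR_0(z_\pm)\varphi_0,R(z_\pm)\varphi\big\rangle.
$$
\end{Theorem}

\begin{proof}
Set $a_r(\psi_0,\theta):=\gamma_\pm\langle JR_0(z_\pm)\psi_0,R(z_\pm)\varphi\rangle$ for
$\psi_0\in\H_0$. By \eqref{eq_delta} and \eqref{eq_res},
$$
a_r(\varphi_0,\theta)=\big\langle\delta(r,\theta)J\varphi_0,\varphi\big\rangle
-z_\pm\big\langle G_0U_0^*R_0(z_\pm)\varphi_0,G\delta(r,\theta)U\varphi\big\rangle.
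$$
This converges for a.e. $\theta$, by (H1) together with \eqref{eq_fatou} and Lemma
\ref{lemma_smooth}(a) applied to $U$. Moreover,
$$
|a_r(\psi_0,\theta)|^2\le\|J\|^2\big\langle\delta_0(r,\theta)\psi_0,\psi_0\big\rangle
\big\langle\delta(r,\theta)\varphi,\varphi\big\rangle.
$$
For $\psi_0=(1-P_0)\varphi_0$, the right side tends to $0$ a.e., so
$a_r(P_0\varphi_0,\theta)$ has the same a.e. limit as $a_r(\varphi_0,\theta)$. For
$\psi_0=P_0\varphi_0$, the first inner product is the Poisson integral of an integrable
function, hence is uniformly integrable, while the second has integral $\|\varphi\|^2$.
By the Cauchy-Schwarz inequality, the functions $a_r(P_0\varphi_0,\cdot)$ are uniformly
integrable, and Vitali's theorem lets us pass to the limit in
$$
\big\langle w_\pm(U,U_0,J;r)P_0\varphi_0,\varphi\big\rangle
=\int\d\theta\,a_r(P_0\varphi_0,\theta).
$$
The weak limits exist on all of $\H_0$, since $\|w_\pm(U,U_0,J;r)\|\le\|J\|$ by
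\eqref{eq_abel}.
\end{proof}

%--------------------------------------------------------------------------------------
\section{Representation formulas for the scattering matrix}\label{sec_matrix}
%--------------------------------------------------------------------------------------

In this section, we assume (H2) and (H3) and compute the scattering matrix. The operators
$W_\pm$ exist by Theorem \ref{thm_strong}, and $UW_\pm=W_\pm U_0$ because
$UW(n)=W(n+1)U_0$. So the operators
$$
S:=W_+^*W_-\quad\hbox{and}\quad w_\pm(U_0,U_0,J^*J)=W_\pm^*W_\pm
$$
act in $\Hac$ and commute with $U_0$. Their fibres are denoted by $S(\theta)$ and
$u_\pm(\theta)$, and the family $S(\theta)$ is the scattering matrix.

The formulas involve $Z_0(\theta,GJU_0)$, so we first check, as in
\cite[Lemma~4.2]{Tie20}, that $GJU_0$ is weakly $U_0$-smooth. Since
$-z_+R(z_+)U^*=R(z_-)^*$, equation \eqref{eq_res} gives
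$$
\big\|GJU_0R_0(z_+)\big\|=\big\|GJR_0(z_+)\big\|
\le\|J\|\,\big\|GR(z_+)\big\|+b(\theta)\big\|G_0R_0(z_+)\big\|.
$$
As $\gamma_+\|GR(z_+)\|^2=\|G\delta(r,\theta)G^*\|\le b(\theta)/\pi$, the bound
\eqref{eq_smooth} for $GJU_0$ follows from (H3).

\begin{Theorem}[Scattering matrix]\label{thm_matrix}
Assume (H2) and (H3). Then, for a.e. $\theta$,
\begin{align}
S(\theta)&=u_+(\theta)+2\pi\big(Z_0(\theta,GJU_0)Z_0(\theta,G_0)^*
-Z_0(\theta,G_0)B_+(\theta)Z_0(\theta,G_0)^*\big),\label{eq_S_1}\\
S(\theta)&=u_-(\theta)-2\pi\big(Z_0(\theta,G_0)Z_0(\theta,GJU_0)^*
-Z_0(\theta,G_0)B_-(\theta)^*Z_0(\theta,G_0)^*\big).\label{eq_S_2}
\end{align}
\end{Theorem}

\begin{proof}
Omitting the variable $\theta$, set
$$
Z:=Z_0(\theta,G_0),\qquad Y:=Z_0(\theta,GJU_0),\qquad K_\pm:=Y-ZB_\pm.
$$
The sets $\Theta_N:=\{\theta\mid b+\|Z\|+\|Y\|\le N\}$ increase to a set of full measure.
Fix $N$, and let $\varphi_0,\psi_0\in E_0(\Theta_N)\Hac$. By Lemma \ref{lemma_smooth},
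$$
G_0U_0^{-n}\psi_0=\widehat{Z^*F_0\psi_0}(n)
\quad\hbox{and}\quad
GJU_0\psi_0=\int\d\theta\,Y^*F_0\psi_0.
$$
So \eqref{eq_W} and \eqref{eq_G_Sigma} apply with $f=Z^*F_0\psi_0$, and they give
$$
GW_\pm U_0\psi_0=\int\d\theta\,\big(Y^*-B_\pm^*Z^*\big)F_0\psi_0
=\int\d\theta\,K_\pm^*F_0\psi_0.
$$
Replacing $\psi_0$ by $U_0^{-n}\psi_0$, we obtain
$$
GU^{-n}W_\pm U_0\psi_0=\widehat{K_\pm^*F_0\psi_0}(n),\quad n\in\Z.
$$
On the other hand, \eqref{eq_W} applied to $\varphi_0$ gives
$$
(W_--W_+)U_0\varphi_0=\sum_{n\in\Z}U^nG^*\widehat{Z^*F_0\varphi_0}(n).
$$
By the last two identities and Parseval's identity,
\begin{align*}
\big\langle W_\pm^*(W_--W_+)\varphi_0,\psi_0\big\rangle
&=\big\langle(W_--W_+)U_0\varphi_0,W_\pm U_0\psi_0\big\rangle\\
&=\sum_{n\in\Z}\Big\langle\widehat{Z^*F_0\varphi_0}(n),
\widehat{K_\pm^*F_0\psi_0}(n)\Big\rangle\\
&=2\pi\int\d\theta\,\big\langle K_\pm Z^*F_0\varphi_0,F_0\psi_0\big\rangle.
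\end{align*}
The measurable family $K_\pm Z^*$ is bounded on $\Theta_N$, and $F_0\varphi_0,F_0\psi_0$
range over all of $\int_{\Theta_N}^\oplus\d\theta\,\h_0(\theta)$. Hence the fibre of
$W_\pm^*(W_--W_+)$ is $2\pi K_\pm Z^*$ for a.e. $\theta\in\Theta_N$. Since $N$ is
arbitrary, we have for a.e. $\theta$
$$
S(\theta)-u_+(\theta)=2\pi K_+Z^*
\quad\hbox{and}\quad
u_-(\theta)-S(\theta)^*=2\pi K_-Z^*.
$$
The first equality is \eqref{eq_S_1}. As $u_-(\theta)$ is self-adjoint, the adjoint of
the second is \eqref{eq_S_2}.
\end{proof}

If $\H_0=\H$ and $J=1$, then $W_\pm^*W_\pm=P_0$, and so $u_\pm(\theta)=1$.

%--------------------------------------------------------------------------------------
\section{Application to a walk with one defect}\label{sec_walk}
%--------------------------------------------------------------------------------------

In this section, we test the two formulas on a walk whose scattering matrix can be
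computed by hand, and we show that the adjoint in \eqref{eq_S_2} is necessary.

Let $\H_0=\H=\ell^2(\Z)$, with canonical basis $(e_k)$, and let $J=1$ and
$U_0e_k:=e_{k+1}$. Let $U$ be the shift that jumps over the origin:
$$
Ue_{-1}:=e_1,\qquad Ue_0:=e_0,\qquad Ue_k:=e_{k+1}\quad\hbox{for $k\notin\{-1,0\}$.}
$$
Following the orbits, one finds that $W_+e_k$ is $e_k$ for $k\le-1$ and $e_{k+1}$ for
$k\ge0$, and that $W_-e_k=W_+e_{k-1}$. Thus $S=U_0^{-1}$. With $\omega:=\e^{i\theta}$ and
$(F_0e_k)(\theta):=(2\pi)^{-1/2}\omega^k$, this means that $S(\theta)=\bar\omega$.

We have $V=G^*G_0$ with $\G=\C$, $G:=\langle\,\cdot\,,e_0-e_1\rangle$ and
$G_0:=\langle\,\cdot\,,e_{-1}-e_0\rangle=GU_0$. Hypothesis (H1) holds for finitely
supported sequences, because $G_0U_0^n\varphi_0$ then vanishes for all but finitely many
$n$. Hypothesis (H3) holds because $G_0\delta_0(r,\theta)G_0^*$ is the Poisson integral
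of a bounded function. Finally, $e_0$ is fixed by $U$ and the vectors $U^ne_1$ are
orthonormal, so $B(z_+)=(1-z_+)^{-1}+1$ and $B(z_-)=(1-z_-)^{-1}$. Hence (H2) holds, and
for $\theta\ne0$,
$$
B_+(\theta)=\frac1{1-\omega}+1,\qquad B_-(\theta)=\frac1{1-\omega},\qquad
Z_0(\theta,G_0)=Z_0(\theta,GJU_0)=\frac{\bar\omega-1}{\sqrt{2\pi}}.
$$
The right sides of \eqref{eq_S_1} and \eqref{eq_S_2} are therefore
$$
1-\frac{|1-\omega|^2}{1-\omega}=\bar\omega
\quad\hbox{and}\quad
1-|1-\omega|^2\Big(1-\frac1{1-\bar\omega}\Big)=\bar\omega,
$$
as they should be. With $B_-(\theta)$ in place of $B_-(\theta)^*$, the second expression
would equal $\omega$. The same adjoint should be inserted in the formula for anisotropic
quantum walks in \cite[Thm.~5.3(b)]{Tie20}, which is obtained there by verifying
(H1)--(H3).

%--------------------------------------------------------------------------------------
\end{document}
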